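\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
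\newcommand{\ab}{\mathrm{ab}}
\newcommand{\EK}{\mathrm{EK}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[A short proof of Deligne's conjecture for Hecke characters]{A Short Proof of Deligne's Conjecture for Algebraic Hecke Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kufner's theorem that Deligne's conjecture holds for every critical algebraic Hecke character. Over a totally imaginary field we show that the $L$-value and the period $c^+$ transform in the same way under $\Aut(\CC)$. For the period, this follows by conjugating one Hodge class. For the $L$-value, it follows because an equivariant cohomology class on the universal vector extension of a CM abelian variety is determined, up to a constant, by its principal part. No result of Blasius, Kings-Sprang or Kufner is used, and neither is Eisenstein cohomology.
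\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Deligne's conjecture, \cite[Conjecture 2.8]{deligne}, predicts each critical value of the $L$-function of a motive up to an element of the coefficient field. This paper concerns the motive $M(\chi)$ of an algebraic Hecke character $\chi$ of a number field $L$ with values in a number field $T$. If the conductor of $\chi$ divides $\frf$, the series $L_\frf(\chi,s)=\sum_{(\fra,\frf)=1}\chi(\fra)\Nm\fra^{-s}$ continues to a meromorphic function with values in $T\otimes\CC$. One calls $\chi$ \emph{critical} when $s=0$ is a pole of neither archimedean factor in the functional equation.

Write $RM(\chi)$ for the motive over $\QQ$ obtained by restricting scalars. For critical $\chi$, comparison of the Betti and de Rham realizations gives an isomorphism of $T\otimes\CC$-modules
\[
I_+\colon RM(\chi)_B^+\otimes\CC\longrightarrow (RM(\chi)_\dR/F^0)\otimes\CC ,
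\]
where $+$ denotes the invariants of complex conjugation. Its determinant in $T$-rational bases is Deligne's period $c^+(\chi)\in(T\otimes\CC)^\times$, which is unique up to $T^\times$. We give a new proof of the following theorem of Kufner, \cite{kufner}.

\begin{theorem*}[Theorem \ref{main}]
For every critical algebraic Hecke character $\chi$ of a number field $L$, with values in $T$ and conductor dividing $\frf$, one has $L_\frf(\chi,0)\in T\cdot c^+(\chi)$.
\end{theorem*}

The totally real case is classical and rests on work of Klingen, \cite{klingen}, and Siegel, \cite{siegel}. For imaginary quadratic fields, algebraicity is due to Damerell, \cite{damerell}, and the conjecture to Goldstein-Schappacher, \cite{GS}. For CM-fields the corresponding results are due to Shimura, \cite{shimura}, and Katz, \cite{katz}, and to Blasius, \cite{blasius}. Colmez, \cite{colmez}, and Bergeron-Charollois-Garc\'ia, \cite{BCG}, proved algebraicity results for extensions of imaginary quadratic fields, and Kings-Sprang, \cite{KS}, did so for all totally imaginary fields.

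We know of two proofs of the full theorem. Kufner takes the Eisenstein-Kronecker classes and their analytic computation from \cite{KS}, realizes them in a new model of Blasius' reflex motive, and concludes by Blasius' period relation. Jin-Liu-Sun, \cite{JLS}, carry out a plan of Harder-Schappacher, \cite{HS}: they reduce the theorem to Blasius' theorem for CM-fields by means of the rationality of Eisenstein cohomology for $\mathrm{GL}_n$, \cite{JLLS}.

Both proofs depend, through \cite{blasius}, on the two foundations of the theory of CM-motives: Deligne's theorem on absolute Hodge cycles and the main theorem of complex multiplication over $\QQ$. We derive the totally imaginary case directly from these two results, the standard description of $M(\chi)$, and textbook sheaf theory. Like the earlier proofs, we quote the totally real case.

\subsection*{Outline of the argument}

\subsubsection*{Short summary}
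Let $L$ be totally imaginary of degree $2g$ and let $\mu$ be the infinity-type of $\chi$. The embeddings $\sigma$ with $\mu(\sigma)<0$ form a CM-type $\Phi$. On the abelian variety $A=\CC^\Phi/\cO_L$ choose an $L$-eigenbasis $u=(u_\sigma)$ of $H^1_\dR(A)$ and a non-zero class $\gamma\in H_1(A,\QQ)$, and put $u(\gamma)^\mu=\prod_\sigma(\int_\gamma u_\sigma)^{\mu(\sigma)}$. Given $\tau\in\Aut(\CC)$, let $(A',u')$ be the conjugate of $(A,u)$ and choose a non-zero $\gamma'\in H_1(A',\QQ)$. In the adelic Tate module, $\tau$ sends $\gamma$ to $\nu\gamma'$ for a finite idele $\nu$ of $L$. Consider the following condition on an element $Z=(Z_\iota)_{\iota\colon T\to\CC}$ of $T\otimes\CC$:
\begin{equation}\tag{$*$}\label{law}
\tau\bigl(Z_1\cdot u(\gamma)^\mu\bigr)=\varepsilon_\Phi(\tau)\,\tau(\chi(\nu))\cdot Z_\tau\cdot u'(\gamma')^{\tau\mu}.
\end{equation}
Here $\varepsilon_\Phi(\tau)$ is the sign of a permutation of the infinite places of $L$. We prove \eqref{law} for $Z=c^+(\chi)$ and for $Z=L_\frf(\chi,0)$. Their quotient then satisfies $\tau(Z_1)=Z_\tau$ for all $\tau$, so it lies in $T$.

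\subsubsection*{The period}
The number $c^+(\chi)_1\cdot u(\gamma)^\mu$ is a de Rham coordinate of an explicit Hodge class. By Deligne's theorem, the conjugate of this class may be computed in \'etale cohomology. The computation produces Tate's half transfer, which the main theorem of complex multiplication turns into the factor $\chi(\nu)$.

It was Blasius' idea to compare a tensor product of conjugates of $M(\chi)$ with an abelian variety of type $(L,\Phi)$ by way of the main theorem, and the sign $\varepsilon_\Phi$ is the one in \cite{kufner}. We treat one $\tau$ at a time over $\CC$, so no reflex motive has to be constructed or descended to a number field.

\subsubsection*{The $L$-value}
On the universal vector extension $G$ of $A$, all $2g$ classes $u_\sigma$ become holomorphic coordinates. Criticality says that the monomial $u^\mu$ is a principal part along the fibre of $G$ over $0\in A$. As $G$ has only constant regular functions and no higher cohomology with coefficients in $\cO_G$, this principal part determines, up to a constant, a class of degree $g-1$ on the complement of the fibre, equivariant for a group of units. We write down this class using one Gaussian form. Its values at torsion points are the partial $L$-values, and its uniqueness gives \eqref{law}.

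The idea of finding these $L$-values in the equivariant coherent cohomology of a punctured CM abelian variety belongs to Kings-Sprang, and our coefficient sheaf is in essence dual to their completed Poincar\'e bundle. The difference is that we prescribe the single invariant principal part $u^\mu$. This removes the dual abelian variety, the connection, the moment maps, the auxiliary torsion divisor and the computation with currents; it also gives up the integrality results of \cite{KS}. Integrating a theta series of Gaussian forms along a scaling parameter is the transgression method of \cite{BCG0, BCG}. For elliptic curves, the cohomology of $G$ is used in a similar way by Fonseca-Matthes, \cite{FM}.

\subsection*{Outline of the paper}
Sections \ref{sec_hecke} to \ref{sec_motives} state the classical facts that we need on Hecke characters, CM abelian varieties and motives. Section \ref{sec_period} proves \eqref{law} for the period. Section \ref{sec_EK}, which uses no motives, proves a reciprocity law for Eisenstein-Kronecker series. In Section \ref{sec_deligne} we deduce \eqref{law} for the $L$-value and finish the proof.

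\subsection*{Notations}
All number fields are subfields of $\CC$, and $c$ is complex conjugation. The set of embeddings $L\to\CC$ is $J_L$, the inclusion is $1\in J_L$, and $\ol\sigma=c\sigma$. For $\mu\colon J_L\to\ZZ$ and $\ell\in L^\times$ put $\ell^\mu=\prod_\sigma\sigma(\ell)^{\mu(\sigma)}$. Distinct $\mu$ give distinct characters of $L^\times$, hence distinct functions on $\cO_L\smallsetminus\{0\}$. For $\tau\in\Aut(\CC)$ define $\tau\mu$ by $(\tau\mu)(\tau\sigma)=\mu(\sigma)$, so that $\tau(\ell^\mu)=\ell^{\tau\mu}$.

The finite adeles of $L$ are denoted by $L_f$ and the absolute norm by $\Nm$. For totally imaginary $L$, let $r_L\colon L_f^\times/L^\times\to G_L^\ab=\mathrm{Gal}(L^\ab/L)$ be the Artin map sending uniformizers to geometric Frobenius elements. A $T\otimes\CC$-module is the sum of its \emph{$\iota$-components}, on which $T$ acts through $\iota\in J_T$. We indicate components by a subscript and abbreviate $\tau|_T$ to $\tau$.

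\section{Algebraic Hecke characters}\label{sec_hecke}

This section fixes our conventions on CM-types and explains what criticality means for the infinity-type.

\subsection{CM-types}
A \emph{CM-type} of $L$ is a set $\Phi=\{\sigma\in J_L:\sigma|_K\in\Phi_K\}$, where $K\subset L$ is a CM-field and $J_K=\Phi_K\sqcup\ol{\Phi}_K$. It contains one embedding for each infinite place of $L$. For $\tau\in\Aut(\CC)$, the set $\tau\Phi$ is again a CM-type, because $\tau$ commutes with $c$ on the conjugates of $K$.

We always fix an enumeration $\Phi=\{\sigma_1,\dots,\sigma_g\}$ and enumerate $\tau\Phi$ as $\tau\sigma_1,\dots,\tau\sigma_g$. Define a permutation $\varpi$ and a sign by
\begin{equation}\label{sign}
\tau\sigma_j\in\{\sigma_{\varpi(j)},\ol\sigma_{\varpi(j)}\},\qquad \varepsilon_\Phi(\tau)=\operatorname{sgn}(\varpi).
\end{equation}

\subsection{Critical characters}
An algebraic Hecke character of infinity-type $\mu$ is a homomorphism $\chi\colon\mathbf{A}_L^\times\to T^\times$ with open kernel such that $\chi(\ell)=\ell^\mu$ for $\ell\in L^\times$. By a theorem of Weil, either $\mu$ is constant or $\mu(\sigma)$ depends only on the restriction of $\sigma$ to a CM-subfield of $L$; see \cite[Ch.~0, \S3]{schappacher}.

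Suppose that $\chi$ is critical and $L$ is not totally real. At a complex place $\{\sigma,\ol\sigma\}$ with $\mu(\sigma)\le\mu(\ol\sigma)$, the two archimedean factors are $\Gamma_\CC(s-\mu(\sigma))$ and $\Gamma_\CC(1-s+\mu(\ol\sigma))$. Hence $\mu(\sigma)<0\le\mu(\ol\sigma)$. So $\mu$ is not constant, $L$ is totally imaginary, and
\begin{equation}\label{critical}
\Phi=\{\sigma\in J_L:\mu(\sigma)<0\}\quad\text{is a CM-type.}
\end{equation}
Moreover, $\chi$ factors through $L_f^\times$, and $\ell^\mu=1$ on a subgroup of finite index in $\cO_L^\times$.

\emph{Until Theorem \ref{main} we fix such a character $\chi$ and an automorphism $\tau\in\Aut(\CC)$. We also assume that $T$ is Galois over $\QQ$ and contains $L$.} Then $a^\mu\in T_f^\times$ is defined for $a\in L_f^\times$. The character $\tau\chi=\tau\circ\chi$ has infinity-type $\tau\mu$, and the CM-type attached to it by \eqref{critical} is $\tau\Phi$.

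\section{Abelian varieties with complex multiplication}\label{sec_CM}

We introduce the objects that occur in \eqref{law} and state the main theorem of complex multiplication.

\subsection{The abelian variety and its conjugate}\label{setup}
Let $\Phi$ be induced from $(K,\Phi_K)$. The torus $A=\CC^\Phi/\cO_L$ contains the CM abelian variety $A_0=\CC^{\Phi_K}/\cO_K$ and is isogenous to $A_0^{[L:K]}$. It is thus an abelian variety of dimension $g$, and $\cO_L$ acts on it, through $\Phi$ on $\Lie A$. Put
\[
\Lambda=H_1(A(\CC),\ZZ),\qquad V=\Lambda\otimes\QQ,\qquad \wh\Lambda=\Lambda\otimes\wh\ZZ,\qquad V_f=V\otimes\QQ_f .
\]
Then $V$ is a line over $L$, and the torsion subgroup of $A$ is $V/\Lambda=V_f/\wh\Lambda$. Choose a basis $u=(u_\sigma)_{\sigma\in J_L}$ of $H^1_\dR(A)$ with $\ell^*u_\sigma=\sigma(\ell)u_\sigma$. By integration, the $u_\sigma$ are linear coordinates on $V\otimes\CC$. None of them vanishes at a non-zero $\lambda\in V$, and we set
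\[
u(\lambda)^\mu=\prod_{\sigma\in J_L}u_\sigma(\lambda)^{\mu(\sigma)} .
\]

A prime marks the corresponding objects for the conjugate $A'=A^\tau$, which has type $\tau\Phi$. We take $u'_{\tau\sigma}$ to be the conjugate of the algebraic de Rham class $u_\sigma$. The action of $\tau$ on torsion points gives an $L_f$-linear isomorphism $V_f\to V_f'$, written $x\mapsto x^\tau$, which maps $\wh\Lambda$ onto $\wh\Lambda'$. Fix non-zero elements $\gamma\in V$ and $\gamma'\in V'$, and define $\nu\in L_f^\times$ by
\begin{equation}\label{nu}
\gamma^\tau=\nu\gamma' .
\end{equation}

\subsection{The main theorem of complex multiplication}\label{half}
Extend each $\sigma\in J_L$ to some $\wt\sigma\in\Aut(\CC)$, in such a way that $\wt{c\sigma}=c\wt\sigma$. Tate's \emph{half transfer} is
\[
\Ver_\Phi(\tau)=\prod_{\sigma\in\Phi}(\wt{\tau\sigma})^{-1}\,\tau\,\wt\sigma\ \in G_L^\ab .
\]
It does not depend on the extensions, since $\Phi$ and $\tau\Phi$ both represent the infinite places.

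\begin{theorem}[Shimura-Taniyama, Tate, Deligne; {\cite[Ch.~7]{lang}, \cite[\S4]{milne}}]\label{mainCM}
Let $A_0$ be a complex abelian variety of type $(K,\Phi_K)$, where $K$ is a CM-field. Let $\gamma_0\in H_1(A_0,\QQ)$ and $\gamma_0'\in H_1(A_0^\tau,\QQ)$ be non-zero, and write $\gamma_0^\tau=\nu_0\gamma_0'$ with $\nu_0\in K_f^\times$. Then $r_K(\nu_0)=\Ver_{\Phi_K}(\tau)$.
\end{theorem}

\begin{corollary}\label{CMcor}
The idele in \eqref{nu} satisfies $r_L(\nu)=\Ver_\Phi(\tau)$.
\end{corollary}

\begin{proof}
The inclusion $A_0\subset A$ shows that $\nu\in L^\times\nu_0$. By class field theory, $r_L(\nu_0)$ is the image of $r_K(\nu_0)$ under the transfer $\Ver\colon G_K^\ab\to G_L^\ab$. Choose extensions $\wt\rho$ of the $\rho\in J_K$ as above, and representatives $k_i$ for $\Aut(\CC/K)/\Aut(\CC/L)$. The products $\wt\rho k_i$ are admissible extensions of the elements of $J_L$. With this choice, the factors of $\Ver_\Phi(\tau)$ lying over a given $\rho\in\Phi_K$ multiply to $\Ver((\wt{\tau\rho})^{-1}\tau\wt\rho)$, by the definition of the transfer. Hence $\Ver_\Phi(\tau)=\Ver(\Ver_{\Phi_K}(\tau))$.
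\end{proof}

\section{CM-motives}\label{sec_motives}

Motives are taken with respect to absolute Hodge cycles, in the Tannakian category generated by abelian varieties and Artin motives, \cite[Ch.~II, \S6]{DMOS}. We list the properties that will be used.

\subsection{Conjugation and absolute Hodge cycles}
Let $H$ be a motive over $\CC$ with coefficients in $T$. We identify its de Rham and finite adelic realizations with $H_\dR=H_B\otimes\CC$ and $H_f=H_B\otimes\QQ_f$. Base change along $\tau$ gives a motive $H^\tau$ and bijections
\[
\tau_\dR\colon H_\dR\to H^\tau_\dR,\qquad \tau_f\colon H_f\to H_f^\tau ,
\]
compatible with tensor products, duals and composition of automorphisms. The map $\tau_f$ is $T_f$-linear. The map $\tau_\dR$ is $T$-linear and $\tau$-semilinear, so it takes the $1$-component to the $\tau$-component. For complex conjugation, $c_f$ restricts to the infinite Frobenius $F_\infty\colon H_B\to H_B^c$.

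\begin{theorem}[Deligne; {\cite[Ch.~I, 2.11, and Ch.~II, 6.25]{DMOS}}]\label{AH}
If $h\in H_B$ has Hodge type $(0,0)$, there is an element $h^\tau\in H^\tau_B$ such that $\tau_\dR(h)=h^\tau$ and $\tau_f(h)=h^\tau$.
\end{theorem}

\subsection{Motives of Hecke characters}
The motive $M=M(\chi)$ is defined over $L$ and has rank one over $T$. For $\sigma\in J_L$, let $M^\sigma$ be its base change to $\CC$ along $\sigma$, so that $(M^\sigma)^\tau=M^{\tau\sigma}$. Its realizations are as follows; see \cite[\S8.1]{deligne} and \cite[Ch.~I]{schappacher}.
\begin{enumerate}
\item[(M1)] The group $\Aut(\CC/L)$ acts on $M^1_f$ through the character $\psi\colon G_L^\ab\to T_f^\times$ given by $\psi(r_L(a))=\chi(a)a^{-\mu}$.
\item[(M2)] The line $M^\sigma_{\dR,\iota}$ has Hodge type $\bigl((\iota\mu)(\sigma),(\iota\mu)(\ol\sigma)\bigr)$.
\end{enumerate}
For the restriction of scalars one has
\[
RM_B=\bigoplus_{\sigma\in J_L}M_B^\sigma,\qquad RM_\dR\otimes\CC=\bigoplus_{\sigma\in J_L}M^\sigma_\dR .
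\]
Complex conjugation acts on the first sum through the maps $F_\infty$, and $1\otimes\tau$ acts on the second through the maps $\tau_\dR$.

\section{The period relation}\label{sec_period}

The following proposition takes the place of Blasius' period relation and of the reflex motive.

\begin{proposition}\label{period}
The element $Z=c^+(\chi)$ satisfies \eqref{law}.
\end{proposition}

\begin{proof}
Condition \eqref{law} is unchanged when $Z$ is multiplied by an element of $T^\times$, so we may compute $c^+(\chi)$ in any rational bases. Choose $T$-bases $m_\sigma$ of $M_B^\sigma$ with $F_\infty m_\sigma=m_{\ol\sigma}$. The elements $m_{\sigma_j}+m_{\ol\sigma_j}$ form a basis of $RM_B^+$. Put $Q=RM_\dR/F^0$ and choose a basis $q$ of $\bigwedge_T^gQ$.

\emph{Step 1: the determinant.} By (M2) and \eqref{critical}, the $\iota$-component of $Q\otimes\CC$ is $\bigoplus_{\sigma\in\iota\Phi}M^\sigma_{\dR,\iota}$. Choose bases $e_j$ of the lines $M^{\sigma_j}_{\dR,1}$ with $e_1\wedge\dots\wedge e_g=q_1$, and put $e_j'=\tau_\dR(e_j)$. Since $1\otimes\tau$ fixes $q$, we have $e'_1\wedge\dots\wedge e'_g=q_\tau$. Define complex numbers $\Omega_j,\Omega'_j$ by
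\[
(m_{\sigma_j})_1=\Omega_je_j,\qquad (m_{\tau\sigma_j})_\tau=\Omega'_je'_j .
\]
The $1$-component of $I_+$ sends the $j$th basis vector of $RM_B^+$ to $\Omega_je_j$. By \eqref{sign}, its $\tau$-component sends the $\varpi(j)$th basis vector to $\Omega_j'e_j'$. Therefore
\begin{equation}\label{cplus}
c^+(\chi)_1=\prod_j\Omega_j,\qquad c^+(\chi)_\tau=\varepsilon_\Phi(\tau)\prod_j\Omega'_j .
\end{equation}

\emph{Step 2: a Hodge class.} Let $h_1(A)$ be the dual of $h^1(A)$, and put $H_\rho=h_1(A)\otimes_{L,\rho}T$ for $\rho\in J_L$. Taking tensor products over $T$, form the rank one motive
\[
H=\bigotimes_{j=1}^gM^{\sigma_j}\otimes\bigotimes_{\rho\in J_L}H_\rho^{\otimes\mu(\rho)} .
\]
The $\iota$-component of $H_{\rho,\dR}$ is $V\otimes_{L,\iota\rho}\CC$. It has type $(-1,0)$ if $\iota\rho\in\Phi$ and type $(0,-1)$ otherwise. As $\mu(\rho)=(\iota\mu)(\iota\rho)$, the $\iota$-component of the product over $\rho$ has type
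\[
\Bigl(-\sum_{\sigma\in\Phi}(\iota\mu)(\sigma),\ -\sum_{\sigma\in\Phi}(\iota\mu)(\ol\sigma)\Bigr).
\]
By (M2), $H$ is purely of type $(0,0)$. Consider the bases
\[
h=\bigotimes_jm_{\sigma_j}\otimes\bigotimes_\rho(\gamma\otimes1)^{\otimes\mu(\rho)}\in H_B,\qquad
h'=\bigotimes_jm_{\tau\sigma_j}\otimes\bigotimes_\rho(\gamma'\otimes1)^{\otimes\mu(\rho)}\in H^\tau_B ,
\]
where negative powers refer to dual bases.

\emph{Step 3: the finite adelic realization.} Take the extensions $\wt\sigma$ of Section \ref{half} and write $\wt\sigma_f(m_1)=a_\sigma m_\sigma$ with $a_\sigma\in T_f^\times$. Applying $c_f$ shows that $a_{\ol\sigma}=a_\sigma$, so $\prod_{\sigma\in\Phi}a_{\tau\sigma}=\prod_{\sigma\in\Phi}a_\sigma$. By (M1),
\[
a_\sigma\,\tau_f(m_\sigma)=(\tau\wt\sigma)_f(m_1)=\psi\bigl((\wt{\tau\sigma})^{-1}\tau\wt\sigma\bigr)\,a_{\tau\sigma}\,m_{\tau\sigma}.
\]
Take the tensor product over $\sigma\in\Phi$ and use \eqref{nu} and Corollary \ref{CMcor}. This gives
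\[
\tau_f(h)=\psi(\Ver_\Phi(\tau))\,\nu^\mu\,h'=\chi(\nu)\,h' .
\]

\emph{Step 4: the de Rham realization.} Theorem \ref{AH} now yields $\tau_\dR(h)=\chi(\nu)h'$. The vectors $e_j$ and the linear forms $u_\rho$ trivialize the line $H_{\dR,1}$, and the coordinate of $h$ is $\prod_j\Omega_j\cdot u(\gamma)^\mu$. Their conjugates $e'_j$ and $u'_{\tau\rho}$ trivialize $H^\tau_{\dR,\tau}$, and the coordinate of $h'$ is $\prod_j\Omega'_j\cdot u'(\gamma')^{\tau\mu}$. In these trivializations $\tau_\dR$ is the map $\tau\colon\CC\to\CC$. Hence
\[
\tau\Bigl(\prod_j\Omega_j\cdot u(\gamma)^\mu\Bigr)=\tau(\chi(\nu))\prod_j\Omega_j'\cdot u'(\gamma')^{\tau\mu},
\]
and \eqref{cplus} turns this into \eqref{law}.
\end{proof}

\section{Eisenstein-Kronecker classes on the universal vector extension}\label{sec_EK}

In this section we determine the effect of $\tau$ on special values of Eisenstein-Kronecker series. The constructions are written for $(A,\Phi,\mu,u)$, and they apply in the same way to $(A',\tau\Phi,\tau\mu,u')$. The letter $\Gamma$ denotes a torsion-free subgroup of finite index in $\cO_L^\times$ on which $\ell^\mu=1$.

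\subsection{Eisenstein-Kronecker series}
Let $X\subset V_f$ be compact and open. Choose $\Gamma$ so small that it stabilizes $X$, and put
\[
E(X,s)=\frac1{[\cO_L^\times:\Gamma]}\sum_{\lambda\in\Gamma\backslash(X\cap V\smallsetminus\{0\})}u(\lambda)^\mu\prod_{\sigma\in J_L}|u_\sigma(\lambda)|^{-s}.
\]
This is independent of $\Gamma$. It converges absolutely for $\operatorname{Re}s\gg0$, because $|\ell^\mu|$ is a fixed power of $\Nm\ell$. It is additive in $X$, and
\begin{equation}\label{scaling}
E(\ell X,s)=\ell^\mu\,\Nm\ell^{-s}\,E(X,s)\qquad(\ell\in L^\times).
\end{equation}
We regard a torsion point $x$ of $A$ as a coset of $\wh\Lambda$ in $V_f$. For non-zero $\ell\in\cO_L$, decomposing $\ell^{-1}\wh\Lambda$ into cosets gives
\begin{equation}\label{zero}
(\ell^{-\mu}\Nm\ell^{s}-1)\,E(\wh\Lambda,s)=\sum_{0\neq x\in A[\ell]}E(x,s).
\end{equation}

Proposition \ref{EK} will show that $E(x,s)$ is entire for $x\ne0$. Taking $\ell^\mu\neq1$ in \eqref{zero}, we then see that $E(\wh\Lambda,s)$ is meromorphic and has no pole at $s=0$. The same follows for every $X$ from \eqref{scaling}, since $n^{-1}X$ is a finite union of cosets of $\wh\Lambda$ for a suitable integer $n\geq1$. We write $E(X)=E(X,0)$.

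\subsection{The universal vector extension}
Let $p\colon G\to A$ be the universal extension of $A$ by a vector group. It is functorial in $A$, and its space of invariant $1$-forms is $H^1_\dR(A)$. Both $G$ and this identification commute with base change, and $G(\CC)=(V\otimes\CC)/\Lambda$. For these facts see \cite[Ch.~I]{MM} and \cite[\S10.1]{hodge}. In particular, each torsion point $x$ of $A$ lifts to a unique torsion point $\wt x$ of $G$. Put
\[
z_j=u_{\sigma_j},\qquad w_j=u_{\ol\sigma_j},\qquad \alpha_j=-\mu(\sigma_j)\ge1,\qquad\beta_j=\mu(\ol\sigma_j)\ge0 .
\]
Then $p(z,w)=z$, and $u^\mu=w^\beta/z^\alpha$ in multi-index notation.

The sheaf $\sF=p_*\cO_G$ is the union of the vector bundles $\sF_b$ of functions of degree at most $b$ on the fibres of $p$. Sections of $\sF_b^\an$ are $\Lambda$-invariant holomorphic functions of $(z,w)$ that are polynomials of degree at most $b$ in $w$.

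After multiplying each $w_j$ by a non-zero constant, we can arrange that
\begin{equation}\label{normal}
w_j=\ol z_j\quad\text{on }V.
\end{equation}
Then $v_j=w_j-\ol z_j$ is a function on $G(\CC)$ that vanishes at all torsion points. The smooth sections of $\sF_b$ are the polynomials of degree at most $b$ in $v$ whose coefficients are smooth functions on $A(\CC)$, and $\ol\partial v_j=-d\ol z_j$.

\begin{lemma}[Coleman \cite{coleman}, Laumon \cite{laumon}]\label{vanishing}
One has $H^0(A,\sF)=\CC$ and $H^i(A,\sF)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The Dolbeault complex of $\sF_b^\an$ contains the subcomplex $\CC[v]_{\le b}\otimes\bigwedge(d\ol z_1,\dots,d\ol z_g)$. Filter both by the degree in $v$. On graded pieces we get copies of the inclusion of the constant forms into the Dolbeault complex of the torus $A(\CC)$, which is a quasi-isomorphism. By GAGA, the subcomplex therefore computes $H^*(A,\sF_b)$. Cohomology on the noetherian scheme $A$ commutes with direct limits, so $H^*(A,\sF)$ is computed by $\CC[v]\otimes\bigwedge(d\ol z_1,\dots,d\ol z_g)$. This is the polynomial de Rham complex of $\CC^g$.
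\end{proof}

\subsection{Principal parts and values}
Let $U=A\smallsetminus\{0\}$. We use equivariant sheaf cohomology $H^i_\Gamma$, \cite[Ch.~V]{tohoku}, and its spectral sequence $H^m(\Gamma,H^n)\Rightarrow H_\Gamma^{m+n}$, with and without supports. The local cohomology $H^i_{\{0\}}$ of a vector bundle on $A$ vanishes for $i<g$, in both the Zariski and the analytic topology. So the localization sequence reads
\begin{equation}\label{loc}
H_\Gamma^{g-1}(A,\sF_b)\to H^{g-1}_\Gamma(U,\sF_b)\xrightarrow{\ \res\ }H^g_{\{0\}}(A,\sF_b)^\Gamma\to H^g_\Gamma(A,\sF_b).
\end{equation}
It maps to the analogous exact sequences for $\sF$ and for $\sF_b^\an$.

Local cohomology at the maximal ideal of $\cO_{A,0}$ does not change on passing to convergent or formal power series. For $b\geq|\beta|$, the \v Cech cocycle $w^\beta/z^\alpha$ for the ordered system of parameters $z_1,\dots,z_g$ therefore defines an element
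\[
P=\bigl[w^\beta/z^\alpha\bigr]\in H^g_{\{0\}}(A,\sF_b).
\]
It is $\Gamma$-invariant because $\ell^\mu=1$ on $\Gamma$. We also write $P$ for its image in $H^g_{\{0\}}(A,\sF)$. The definition of $P$ is algebraic: the completed stalk of $\sF_b$ lies in $\wh\cO_{G,0}$, and there $z_j$ and $w_j$ are the formal primitives, without constant term, of the invariant forms $u_{\sigma_j}$ and $u_{\ol\sigma_j}$. The numerator $\prod_{\sigma\notin\Phi}u_\sigma^{\mu(\sigma)}$ involves no ordering, and $\tau\Phi$ is enumerated by the $\tau\sigma_j$. Hence
\begin{equation}\label{Ptau}
P^\tau=P' .
\end{equation}

Let $\ell\in\Gamma$ act on $t\in\RR_{>0}^g$ by $t_j\mapsto|\sigma_j(\ell)|^{-2}t_j$. Write $t=ry$, with $r>0$ and $y$ in $Y=\{y\in\RR^g_{>0}:y_1\cdots y_g=1\}$. Orient $Y$ so that $\RR_{>0}\times Y=\RR^g_{>0}$ has its standard orientation. By Dirichlet's unit theorem, $\Gamma\backslash Y$ is a compact torus with fundamental group $\Gamma$. Let $[\Gamma]\in H_{g-1}(\Gamma,\ZZ)$ be its fundamental class. The actions on $\RR_{>0}^g$ attached to $\Phi$ and $\tau\Phi$ differ by the permutation $\varpi$ of the coordinates, which preserves $r$. Thus
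\begin{equation}\label{orientation}
[\Gamma]'=\varepsilon_\Phi(\tau)[\Gamma].
\end{equation}

If $x\neq0$ is a torsion point fixed by $\Gamma$, evaluation at $\wt x$ is an equivariant map $\sF\to x_*\CC$. It induces $\wt x^*\colon H^{g-1}_\Gamma(U,\sF)\to H^{g-1}(\Gamma,\CC)$. The \emph{value} of a class $e$ at $x$ is the number $e(x)=\langle\wt x^*e,[\Gamma]\rangle$. Values of analytic classes are defined in the same way.

\subsection{Construction of the class}

\begin{proposition}\label{EK}
There is a class $\EK\in H^{g-1}_\Gamma(U,\sF)$ with the following properties.
\begin{enumerate}
\item One has $\res(\EK)=\pm P$, where the sign depends only on $g$.
\item For every torsion point $x\ne0$ fixed by $\Gamma$, the function $E(x,s)$ is entire and
\[
\EK(x)=[\cO_L^\times:\Gamma]\,E(x,0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Rescaling the $w_j$ multiplies $P$ by a constant, and $E(x,s)$ by the same constant times the $s$th power of a positive number. So we may assume \eqref{normal}. Put $b=|\beta|+1$ and $(\alpha-1)!=\prod_j(\alpha_j-1)!$.

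\emph{Step 1: reduction to a differential form.} By GAGA and the spectral sequence, the two outer terms of \eqref{loc} agree with their analytic counterparts. A diagram chase shows that an analytic class whose residue is the image of $\pm P$ comes from an algebraic class with residue $\pm P$. The two classes have the same values. It therefore suffices to construct $\EK$ in $H_\Gamma^{g-1}(U^\an,\sF_b^\an)$.

For $W\subset A(\CC)$ open, let $\cA^n(W)$ be the space of smooth $n$-forms on $W\times Y$, with coefficients in $\sF_b$, that involve only the $d\ol z_j$ and differentials along $Y$. Give $\cA^\bullet$ the differential $D=\ol\partial+d_Y$. By the Poincar\'e lemma on $Y\cong\RR^{g-1}$, restriction to $y=(1,\dots,1)$ is a homotopy equivalence from $\cA^\bullet$ to the Dolbeault complex. So $\cA^\bullet$ is an equivariant resolution of $\sF_b^\an$, and every closed $\Gamma$-invariant form $\eta\in\cA^{g-1}(U)$ has a class $[\eta]\in H^{g-1}_\Gamma(U^\an,\sF_b^\an)$.

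Since $\res$ factors through non-equivariant cohomology, $\res[\eta]$ is the residue of the Dolbeault class of $\eta|_{y=(1,\dots,1)}$. Evaluation at $\wt x$ maps $\cA^\bullet$ to the de Rham complex of $Y$, so
\begin{equation}\label{value}
[\eta](x)=\int_{\Gamma\backslash Y}\wt x^*\eta .
\end{equation}

\emph{Step 2: a theta series.} On $(V\otimes\CC)\times\RR_{>0}^g$ we likewise write $D=\ol\partial+d_t$. Put $\xi_j=t_j\ol z_j$, so that $D\xi_j=t_j\,d\ol z_j+\ol z_j\,dt_j$, and define
\[
\varphi=w^\beta\,\xi^{\alpha-1}\,e^{-\sum_j\xi_jz_j}\;D\xi_1\wedge\dots\wedge D\xi_g .
\]
Since $Dz_j=Dw_j=0$, the form $\varphi$ is closed. An element $\ell\in\Gamma$ multiplies $z_j$, $w_j$, $\xi_j$ by $\sigma_j(\ell)$, $\ol\sigma_j(\ell)$, $\sigma_j(\ell)^{-1}$. It therefore multiplies $\varphi$ by $\ell^\mu=1$. As $\sum_j\xi_jz_j=\sum_jt_j|z_j|^2$, the sum
\[
\theta=\sum_{\lambda\in\Lambda}\varphi\bigl(z+z(\lambda),\,w+w(\lambda),\,t\bigr)
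\]
converges to a closed $\Gamma$-invariant form on $A(\CC)\times\RR_{>0}^g$ with coefficients in $\sF_b$.

The following estimates hold with all derivatives, locally uniformly in $(z,y)$, for some $C>0$. Over $U$ we have $\theta=O(e^{-Cr})$ as $r\to\infty$. To treat $r\to0$, substitute $w=v+\ol z$ and expand $\varphi$ in monomials in $v$, $d\ol z$ and $dt$. Each coefficient is a linear combination of functions $t^k\,\ol z^{\,n}e^{-\sum t_j|z_j|^2}$, to which we apply Poisson summation. At the frequency $m\in\CC^g$, the Fourier transform of such a function is $e^{-\pi^2\sum|m_j|^2/t_j}$ times a polynomial in $m$, $\ol m$ and $t^{\pm1}$. So the non-zero frequencies contribute $O(e^{-C/r})$.

The zero frequency contributes nothing when $n\ne0$, by rotational symmetry. A term with $n=0$ occurs only if all $\alpha_j=1$, and it is then $v^\beta\, t_1\cdots t_g\,e^{-\sum t_j|z_j|^2}d\ol z_1\wedge\dots\wedge d\ol z_g$. The integral of $t_1\cdots t_g\,e^{-\sum t_j|z_j|^2}$ over $\CC^g$ does not depend on $t$. Hence, on all of $A(\CC)$,
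\begin{equation}\label{poisson}
\theta=\theta_0+O(e^{-C/r})\quad(r\to0),\qquad\theta_0=\kappa\,v^\beta\,d\ol z_1\wedge\dots\wedge d\ol z_g ,
\end{equation}
with a constant $\kappa$, possibly zero. In particular $\theta_0$ is $\Gamma$-invariant.

\emph{Step 3: the form $\eta$.} Write $\theta=dr\wedge\theta_1+\theta_2$, where $\theta_1$ and $\theta_2$ are sections of $\cA^\bullet$ depending on $r$. Since $\theta$ is closed, $D\theta_1=\partial\theta_2/\partial r$. By Step 2, the integral $\int_0^\infty\theta_1\,dr$ converges over $U$, and $D\int_0^\infty\theta_1\,dr=-\theta_0$. As $Dv_j=-d\ol z_j$, the form
\[
\eta=\int_0^\infty\theta_1\,dr-\frac{\kappa}{\beta_1+1}\,v_1v^\beta\,d\ol z_2\wedge\dots\wedge d\ol z_g\ \in\cA^{g-1}(U)
\]
is closed. It is $\Gamma$-invariant, because $\theta$ and $\theta_0$ are, and $v_1$ transforms like $d\ol z_1$. The second term of $\eta$ is smooth on $A(\CC)$ and is killed by every $\wt x^*$. We set $\EK=[\eta]/(\alpha-1)!$.

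\emph{Step 4: the residue.} Put $y=(1,\dots,1)$ and work on a small ball around $z=0$. Define $\varphi_1$ from $\varphi$ as $\theta_1$ was defined from $\theta$. The integral $\int_0^\infty(\theta_1-\varphi_1)\,dr$ is smooth on the whole ball. Indeed, the terms with $\lambda\ne0$ decay exponentially as $r\to\infty$, while $\theta_1$ and $\varphi_1$ stay bounded with all derivatives as $r\to0$. So $\eta$ differs by a form smooth on the ball from
\[
\int_0^\infty\varphi_1\,dr=w^\beta\Bigl(-\frac{\partial}{\partial z}\Bigr)^{\alpha-1}\omega,
\]
where
\[
\omega=\int_0^\infty e^{-r|z|^2}r^{g-1}dr\cdot\sum_j(-1)^{j-1}\ol z_j\bigwedge_{i\neq j}d\ol z_i
=\frac{(g-1)!}{|z|^{2g}}\sum_j(-1)^{j-1}\ol z_j\bigwedge_{i\neq j}d\ol z_i .
\]
This is the Bochner-Martinelli form. It is $\ol\partial$-closed, and on the punctured ball its Dolbeault class corresponds to the \v Cech cocycle $\pm1/(z_1\cdots z_g)$, with a sign depending only on $g$; see \cite[Ch.~5, \S1]{GH}. The smooth difference is closed by continuity, so it has no residue. Differentiation in $z$ and multiplication by $w^\beta$ are maps of sheaves that extend to the Dolbeault complexes, so they commute with $\res$. Hence $\res[\eta]=\pm(\alpha-1)!\,[w^\beta/z^\alpha]$, which proves (1).

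\emph{Step 5: the values.} Writing $z=z(\lambda)$ and using \eqref{normal}, we have
\[
\wt x^*\theta=\sum_{\lambda\in x\cap V}\ol z^{\,\alpha+\beta}\,t^\alpha e^{-\sum t_j|z_j|^2}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_g}{t_g}.
\]
Since $\wt x^*\theta_0=0$, this form decays exponentially as $r\to0$ and as $r\to\infty$. As $\Gamma\backslash Y$ is compact,
\[
I(s)=\int_{\Gamma\backslash\RR^g_{>0}}(t_1\cdots t_g)^s\;\wt x^*\theta
\]
is an entire function, and $I(0)=[\eta](x)$ by \eqref{value}. The group $\Gamma$ acts freely on $x\cap V$. For $\operatorname{Re}s\gg0$ we may unfold the integral, and we find
\begin{align*}
I(s)&=\sum_{\lambda\in\Gamma\backslash(x\cap V)}\ol z^{\,\alpha+\beta}\prod_j\int_0^\infty t_j^{\alpha_j+s}e^{-t_j|z_j|^2}\frac{dt_j}{t_j}\\
&=\prod_j\Gamma(\alpha_j+s)\sum_{\lambda\in\Gamma\backslash(x\cap V)}\frac{\ol z^{\,\beta}}{z^\alpha\,|z_1\cdots z_g|^{2s}}
=\prod_j\Gamma(\alpha_j+s)\cdot[\cO_L^\times:\Gamma]\,E(x,s).
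\end{align*}
The reciprocal of Euler's function $\Gamma(\cdot)$ is entire, so this proves (2).
\end{proof}

\subsection{The reciprocity law}

\begin{theorem}\label{reciprocity}
For every compact open set $X\subset V_f$ one has $\tau(E(X))=\varepsilon_\Phi(\tau)\,E'(X^\tau)$.
\end{theorem}

\begin{proof}
Put $\Delta(X)=\tau(E(X))-\varepsilon_\Phi(\tau)E'(X^\tau)$. This is additive in $X$, and $\Delta(\ell X)=\ell^{\tau\mu}\Delta(X)$ by \eqref{scaling}.

Base change along $\tau$ identifies $G'\to A'$ with $G\to A$ as a morphism of abstract schemes with $\Gamma$-action. It transports $\EK$ to a class $\EK^\tau\in H^{g-1}_\Gamma(U',\sF')$. Since $[\Gamma]$ is an integral class, \eqref{orientation} gives
\[
\EK^\tau(x^\tau)=\varepsilon_\Phi(\tau)\,\tau(\EK(x))
\]
for every torsion point $x\neq0$ fixed by $\Gamma$. By \eqref{Ptau} and Proposition \ref{EK}(1), the classes $\EK^\tau$ and $\EK'$ have the same residue. Their difference thus comes from $H^{g-1}_\Gamma(A',\sF')$. By Lemma \ref{vanishing}, the inclusion of the constants identifies this group with $H^{g-1}(\Gamma,\CC)$. So the difference has the same value at all the points $x^\tau$. By Proposition \ref{EK}(2), this value is $\varepsilon_\Phi(\tau)[\cO_L^\times:\Gamma]\Delta(x)$. Any two torsion points are fixed by a common $\Gamma$, so $\Delta(x)=\delta$ is independent of $x\ne0$.

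For $x\neq0$ and non-zero $\ell\in\cO_L$, the set $\ell^{-1}x$ is a union of $\Nm\ell$ non-zero cosets of $\wh\Lambda$. Hence $\Nm\ell\cdot\delta=\ell^{-\tau\mu}\delta$. As $\tau\mu$ is not constant, we can choose $\ell$ with $\ell^{-\tau\mu}\ne\Nm\ell$, and so $\delta=0$. Now \eqref{zero}, for an $\ell$ with $\ell^\mu\ne1$, gives $\Delta(\wh\Lambda)=0$. Thus $\Delta$ vanishes on all cosets of $\wh\Lambda$. By additivity and scaling it vanishes on every $X$.
\end{proof}

\section{Deligne's conjecture for Hecke characters}\label{sec_deligne}

It remains to sum the reciprocity law over a ray class group and to compare the result with Section \ref{sec_period}.

\subsection{The transformation law of the $L$-value}
Let $\frf$ be any non-zero integral ideal divisible by the conductor of $\chi$. The case $\frf=\cO_L$ is allowed.

\begin{proposition}\label{Lvalue}
The element $Z=L_\frf(\chi,0)$ satisfies \eqref{law}.
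\end{proposition}

\begin{proof}
Put $X_\frf=1+\frf\wh\cO_L$ and $W_\frf=X_\frf\cap\wh\cO_L^\times$. The character $\chi$ is trivial on $W_\frf$, and $(X_\frf\cap L_f^\times)/W_\frf$ is the set of integral ideals prime to $\frf$. With $\lVert\cdot\rVert$ the idele norm, this gives
\[
L_\frf(\chi,s)_1=\sum_{a\in(X_\frf\cap L_f^\times)/W_\frf}\chi(a)\lVert a\rVert^s .
\]
Let $S$ be any set of representatives for the finite group $L_f^\times/L^\times W_\frf$. Put $\cO_\frf^\times=L^\times\cap W_\frf$ and $n_\frf=[\cO_L^\times:\cO_\frf^\times]$. Grouping the terms by their classes, we get
\[
L_\frf(\chi,s)_1=\sum_{a\in S}\chi(a)\lVert a\rVert^s\sum_{\ell\in(L^\times\cap\,a^{-1}X_\frf)/\cO_\frf^\times}\ell^\mu\,\Nm\ell^{-s}.
\]
Since $u_\sigma(\ell\gamma)=\sigma(\ell)u_\sigma(\gamma)$, continuation to $s=0$ yields
\begin{equation}\label{LE}
L_\frf(\chi,0)_1\cdot u(\gamma)^\mu=n_\frf\sum_{a\in S}\chi(a)\,E(a^{-1}X_\frf\gamma).
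\end{equation}
The same formula for $\tau\chi$, $A'$ and the set of representatives $\nu^{-1}S$ reads
\begin{equation}\label{LE2}
L_\frf(\chi,0)_\tau\cdot u'(\gamma')^{\tau\mu}=n_\frf\sum_{a\in S}\tau\bigl(\chi(\nu^{-1}a)\bigr)\,E'(a^{-1}X_\frf\,\nu\gamma').
\end{equation}
By \eqref{nu} we have $(a^{-1}X_\frf\gamma)^\tau=a^{-1}X_\frf\,\nu\gamma'$. So by Theorem \ref{reciprocity}, $\tau$ carries the right side of \eqref{LE} to $\varepsilon_\Phi(\tau)\,\tau(\chi(\nu))$ times the right side of \eqref{LE2}.
\end{proof}

\subsection{Proof of the conjecture}
We now drop the assumptions on $L$ and $T$ made in Section \ref{sec_hecke}.

\begin{theorem}\label{main}
Let $L$ and $T$ be arbitrary number fields. If $\chi\colon\mathbf{A}_L^\times\to T^\times$ is a critical algebraic Hecke character whose conductor divides $\frf$, then
\[
L_\frf(\chi,0)/c^+(\chi)\in T\subset T\otimes\CC .
\]
\end{theorem}

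\begin{proof}
If $L$ is totally real, then $RM(\chi)$ is a Tate twist of an Artin motive. For such motives the conjecture is established in \cite[\S6]{deligne}, from the theorem of Klingen and Siegel and the functional equation. Omitting Euler factors at the primes dividing $\frf$ multiplies the $L$-value by an element of $T$.

Suppose that $L$ is not totally real. The $L$-value and the period are compatible with an extension $T\subset T_1$ of the coefficients, and $T_1\cap(T\otimes\CC)=T$ inside $T_1\otimes\CC$. So we may assume that $T$ is Galois over $\QQ$ and contains $L$. Put $Z=L_\frf(\chi,0)/c^+(\chi)$. For each $\tau\in\Aut(\CC)$, divide the identity of Proposition \ref{Lvalue} by that of Proposition \ref{period}, in which all factors are non-zero. The result is
\[
\tau(Z_1)=Z_\tau\qquad\text{for all }\tau\in\Aut(\CC).
\]
Taking $\tau\in\Aut(\CC/T)$ shows that $Z_1\in T$. Taking arbitrary $\tau$ then shows that $Z=Z_1\otimes1$.
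\end{proof}

\end{document}
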